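\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A two-point proof of the Kim--Pass theorem on Monge solutions in multi-marginal optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Kim and Pass that twist on splitting sets implies a unique solution, of Monge type, to the multi-marginal optimal transport problem. The proof looks at only two points of the support at a time. It uses a supporting plane in $\R^{m+1}$, where $m$ is the number of marginals, and Fubini's theorem. These replace Kantorovich duality, $c$-conjugate potentials and the almost everywhere differentiability of semi-concave functions.
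\end{abstract}

\section{Introduction}

In this paper, we prove the Monge solution and uniqueness theorem of Kim and Pass \cite[Theorem 3.1]{KP}, under its original hypotheses, without solving the dual problem.

Let $\mu_1,\dots,\mu_m$ be Borel probability measures with compact support on smooth manifolds $M_1,\dots,M_m$, and let $c$ be a continuous real function on $M=M_1\times\dots\times M_m$. A probability measure $\gamma$ on $M$ with marginals $\mu_1,\dots,\mu_m$ is \emph{optimal} if it gives the least value of
\begin{equation}\label{MK}
\int_M c\,d\gamma
\end{equation}
among all such measures. Optimal measures exist by weak compactness. One says that $\gamma$ induces a \emph{Monge solution} if it is carried by the graph of a Borel map from $M_1$ to $Y=M_2\times\dots\times M_m$. The theorem of Kim and Pass gives this structure, together with uniqueness, when $\mu_1$ is absolutely continuous and $c$ is \emph{twisted on splitting sets}. For $m=2$ their hypothesis is the classical twist condition; see \cite{Psurvey} for examples and applications with $m\geq 3$.

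The proof in \cite{KP} has three inputs. Kellerer's duality theorem \cite{K}, including the existence of a dual solution, supplies potentials $u_1,\dots,u_m$ for the whole support of $\gamma$. These are replaced by $c$-conjugate potentials, which makes $u_1$ semi-concave. A theorem of Rademacher type then shows that $u_1$ is differentiable almost everywhere. The generalizations in \cite{Mo,PV} also rest on an almost everywhere differentiable dual potential, as does every proof of the full theorem that we know. Griessler \cite{Gr} gave another route to the potentials: he obtains them on each finite subset of a $c$-cyclically monotone set by linear programming, and passes to the whole set by Tychonoff's theorem.

Our observation is that potentials for the whole support are never needed. Injectivity is a statement about pairs, so the twist hypothesis can be applied as soon as every \emph{pair} of points in the support is a splitting set. The points obtained by mixing the coordinates of a pair are indexed by the vertices of a cube, and potentials for the pair amount to an affine function on that cube. The other task of $u_1$ is to make $D_{x_1}c$ constant on almost every fiber of the support. This too follows from an inequality between two points, because the exceptional set is a countable union of sets, each meeting the lines of some coordinate direction in finitely many points.

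All three inputs above thus disappear, and none is reproved along the way. Besides basic measure theory, we use only two pointwise facts: a convex function has a supporting affine function at an interior point, and a semi-concave function has a nonempty superdifferential, which is a singleton only at points of differentiability. We do not obtain a dual solution, but this is not part of the theorem. In return, the compactness of the supports turns out to be inessential (Corollary \ref{noncompact}).

Each step has antecedents. Deriving monotonicity of the support by perturbing an optimal measure is classical; see \cite{GM} for two marginals and \cite{Plocal,BG} for several. Part 1 of Proposition \ref{pairs} is a sampling version of that argument. Part 2 is essentially the two-point case of \cite[Lemma 2.3]{Gr}, with real-valued potentials. Its proof is the convexity argument behind the Bondareva--Shapley theorem \cite{Sh}, from which we borrow the word ``balanced''. Lemma \ref{fibers} is a variant of the fact that monotone operators are single-valued almost everywhere \cite{Z}; see \cite{GhM} for $c$-monotone maps. The closest work in spirit is that of Champion and De Pascale \cite{CD}, who obtain Monge solutions for two marginals from $c$-monotonicity alone. Monotonicity is also the basis of the treatment of barycenter costs in \cite{BFR}. What we add is the combination of these ideas into a proof of the general multi-marginal theorem in which no global potential appears.

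Section 2 contains the definitions and shows that pairs of points in an optimal support are splitting sets. The theorem is proved in Section 3. The short final section, which is not needed for the proof, restates the twist condition without potentials.

\section{Preliminaries}

Manifolds are Hausdorff and second countable, as usual. The following notion comes from \cite{KP}.

\begin{definition}
We call $S\subseteq M$ a \emph{splitting set} if, for some Borel functions $u_i:M_i\to\R$, the inequality $\sum_{i=1}^m u_i(x_i)\leq c(x)$ holds for all $x\in M$ and is an equality on $S$.
\end{definition}

Given two points $z^0,z^1\in M$ and a vertex $s\in\{0,1\}^m$ of the unit cube, write
\[
z^s=(z_1^{s_1},\dots,z_m^{s_m}).
\]
The vertices $\mathbf 0=(0,\dots,0)$ and $\mathbf 1=(1,\dots,1)$ give back $z^0$ and $z^1$.

\begin{definition}
A probability measure $\lambda$ on $\{0,1\}^m$ is \emph{balanced} if its barycenter is the center $o=(\frac12,\dots,\frac12)$ of the cube; that is, if each $s_i$ takes the values $0$ and $1$ with equal probability.
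\end{definition}

Balanced measures link optimality to splitting sets through the inequality
\begin{equation}\label{exchange}
\Phi_\lambda(z^0,z^1):=\sum_{s}\lambda_s\,c(z^s)-\frac{c(z^0)+c(z^1)}{2}\geq 0.
\end{equation}

\begin{proposition}\label{pairs}\leavevmode
\begin{enumerate}
\item If $\gamma$ is optimal and $z^0,z^1\in\spt\gamma$, then \eqref{exchange} holds for every balanced $\lambda$.
\item If $z^0,z^1\in M$ satisfy \eqref{exchange} for every balanced $\lambda$, then $\{z^0,z^1\}$ is a splitting set.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Fix a balanced $\lambda$ and draw $Z^0,Z^1$ independently from $\gamma$. Then draw a vertex $s$, from $\lambda$ if $\Phi_\lambda(Z^0,Z^1)<0$, and uniformly from $\{\mathbf 0,\mathbf 1\}$ otherwise. In either case each $s_i$ is a fair coin conditionally on $(Z^0,Z^1)$, so the $i$-th coordinate of $Z^s$ has law $\mu_i$. By optimality,
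\[
0\leq \E\,c(Z^s)-\int c\,d\gamma=\E\min\{\Phi_\lambda(Z^0,Z^1),0\}.
\]
The open set $\{\Phi_\lambda<0\}$ is therefore $\gamma\otimes\gamma$-null, so it misses $\spt\gamma\times\spt\gamma$.

2. For $t\in[0,1]^m$, let $h(t)$ be the minimum of $\sum_s\lambda_sc(z^s)$ over probability measures $\lambda$ on $\{0,1\}^m$ with barycenter $t$. This function is finite and convex, so there is an affine function $\ell\leq h$ with $\ell(o)=h(o)$. Then $\ell(s)\leq c(z^s)$ at every vertex. Equality holds at $\mathbf 0$ and $\mathbf 1$, because by \eqref{exchange}
\[
\ell(\mathbf 0)+\ell(\mathbf 1)=2h(o)\geq c(z^0)+c(z^1).
\]
Write $\ell(s)=\sum_i\ell_i(s_i)$, and set $u_i(z_i^0)=\ell_i(0)$ and $u_i(z_i^1)=\ell_i(1)$, taking the larger value if $z_i^0=z_i^1$. For $x\in\prod_i\{z_i^0,z_i^1\}$ we get
\[
\sum_iu_i(x_i)=\max\{\ell(s):z^s=x\}\leq c(x),
\]
with equality at $z^0$ and $z^1$.

It remains to make $u_i$ sufficiently negative elsewhere. Write $M_i$ as a union of compact sets $\{z_i^0,z_i^1\}=K_i^0\subseteq K_i^1\subseteq\cdots$, and let $K^j=\prod_iK_i^j$ and $C=\sum_i\max_{K_i^0}|u_i|$. For $j\geq1$, put $u_i=-C-\max_{K^j}|c|$ on $K_i^j\setminus K_i^{j-1}$. If $x\in K^j\setminus K^{j-1}$, then one term of $\sum_iu_i(x_i)$ has this value and the others add up to at most $C$. Hence the sum is at most $c(x)$.
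\end{proof}

From now on $c$ is also semi-concave in local coordinates. We allow any modulus of semi-concavity $\omega$, continuous and nondecreasing with $\omega(0)=0$; the usual choice is $\omega(r)=Lr$. We write points of $M=M_1\times Y$ as $(x,y)$.

Semi-concavity is used only in the following way. Given a compact set $K\subseteq Y$, we can cover $M_1$ by countably many open coordinate balls $U\subseteq\R^n$, on each of which the functions $c(\cdot,y)$, $y\in K$, have a common modulus $\omega$.\footnote{The boundary of $M_1$, if there is one, is a null set and may be ignored.} For $(x,y)\in U\times K$, the superdifferential $\partial c(x,y)$ in the first variable is the set of $p\in\R^n$ such that
\begin{equation}\label{super}
c(x',y)-c(x,y)\leq p\cdot(x'-x)+|x'-x|\,\omega(|x'-x|)\qquad\text{for all }x'\in U.
\end{equation}
This set is nonempty, and if it equals $\{p\}$, then $D_{x_1}c(x,y)$ exists and equals $p$ \cite[Propositions 3.3.1 and 3.3.4]{CS}. When $\omega(r)=Lr$, these are the familiar properties of the supporting planes of the concave function $c(\cdot,y)-L|\cdot|^2$.

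The hypothesis of Kim and Pass reads as follows.

\begin{definition}
A continuous, semi-concave cost $c$ is \emph{twisted on splitting sets} if, for every $x\in M_1$ and every splitting set $S\subseteq\{x\}\times Y$, the derivative $D_{x_1}c$ takes distinct values at distinct points of $S$ at which it exists.
\end{definition}

\section{Monge solution and uniqueness}

Here is the theorem of \cite{KP}.

\begin{theorem}[Kim--Pass]\label{main}
Let $c$ be twisted on splitting sets, and let $\mu_1$ be absolutely continuous in local coordinates. Then there is exactly one optimal measure for \eqref{MK}, and it has the form $(\mathrm{Id},T)_\#\mu_1$ for a Borel map $T:M_1\to Y$.
\end{theorem}

The proof needs one lemma, which does not involve the twist condition.

\begin{lemma}\label{fibers}
Let $\Gamma\subseteq M_1\times Y$ be compact, and suppose that
\begin{equation}\label{swap}
c(x,y)+c(x',y')\leq c(x',y)+c(x,y')\qquad\text{for all }(x,y),(x',y')\in\Gamma.
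\end{equation}
Then there is a Borel set $N\subseteq M_1$, Lebesgue null in local coordinates, such that for each $x\notin N$ the derivative $D_{x_1}c(x,y)$ exists at every $(x,y)\in\Gamma$ and does not depend on $y$.
\end{lemma}

\begin{proof}
Let $K$ be the projection of $\Gamma$ to $Y$. It is enough to work in one of the balls $U$ of Section 2. Put
\[
F(x)=\bigcup_{y:\,(x,y)\in\Gamma}\partial c(x,y).
\]
The conclusion holds at every $x$ for which $F(x)$ has at most one element. Any other $x$ belongs, for some index $k$ and rationals $a<b$, to the set
\[
E=\{x\in U:\ p_k\leq a\text{ and }q_k\geq b\text{ for some }p,q\in F(x)\}.
\]
There are countably many such sets, so it suffices to show that each is Borel and null. By \eqref{super}, the triples $(x,y,p)$ with $(x,y)\in\Gamma$ and $p\in\partial c(x,y)$ form a closed subset of $U\times K\times\R^n$. Thus $E$ is the intersection of two projections of $\sigma$-compact sets, and is Borel.

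Suppose that $x$ and $x'=x+te_k$ both lie in $E$, where $t>0$ and $e_k$ is the $k$-th coordinate vector. Choose $(x,y),(x',y')\in\Gamma$, $p\in\partial c(x,y)$ and $q\in\partial c(x',y')$ with $p_k\leq a$ and $q_k\geq b$. By \eqref{swap} and \eqref{super},
\[
0\leq\big[c(x',y)-c(x,y)\big]+\big[c(x,y')-c(x',y')\big]\leq t\big(a-b+2\omega(t)\big).
\]
Hence $\omega(t)\geq(b-a)/2$, which keeps $t$ away from $0$. So $E$ meets each line parallel to $e_k$ in a finite set, and is null by Fubini's theorem.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\gamma$ and $\gamma'$ be optimal, possibly equal. Their average is optimal too; let $\Gamma$ be its support, which is compact. Part 1 of Proposition \ref{pairs}, with $\lambda$ uniform on the two vertices $(1,0,\dots,0)$ and $(0,1,\dots,1)$, gives \eqref{swap}. Take $N$ from Lemma \ref{fibers} and let $A=\pi_1(\Gamma)\setminus N$, where $\pi_1$ is the projection to $M_1$. By absolute continuity, $\mu_1(A)=1$.

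Let $x\in A$ and $(x,y),(x,y')\in\Gamma$. These two points form a splitting set by Proposition \ref{pairs}, and $D_{x_1}c(x,y)=D_{x_1}c(x,y')$ by Lemma \ref{fibers}. The twist condition gives $y=y'$.

So $\Gamma$ has exactly one point $(x,T(x))$ over each $x\in A$. Since $\Gamma$ is compact, $T$ is continuous on $A$; we extend it by a constant to a Borel map on $M_1$. Both $\gamma$ and $\gamma'$ have first marginal $\mu_1$ and are carried by $\Gamma\cap(A\times Y)$, which lies in the graph of $T$. Therefore $\gamma=\gamma'=(\mathrm{Id},T)_\#\mu_1$.
\end{proof}

As no dual solution is needed, the same argument handles general marginals.

\begin{corollary}\label{noncompact}
Theorem \ref{main} remains true for marginals without compact support, provided that $c$ is bounded below and the infimum of \eqref{MK} is finite.
\end{corollary}

\begin{proof}
An optimal measure exists by tightness and lower semi-continuity. The expectations in the proof of Proposition \ref{pairs} are still finite, so that proof is unchanged. In the proof of Theorem \ref{main}, write $\Gamma$ as an increasing union of compact sets $\Gamma_j$, and let $N$ be the union of the null sets which Lemma \ref{fibers} gives for them. Any two points of $\Gamma$ lie in a common $\Gamma_j$, so $\Gamma$ again has exactly one point over each $x\in A$. The resulting map $T$ is continuous on each $\pi_1(\Gamma_j)\setminus N$, hence Borel, and we conclude as before.
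\end{proof}

\section{A two-point condition}

Proposition \ref{pairs} also removes the potentials from the hypothesis of the theorem.

\begin{proposition}
A continuous, semi-concave cost $c$ is twisted on splitting sets if and only if the following holds. Whenever $z^0\neq z^1$ have the same first coordinate, and $D_{x_1}c(z^0)$ and $D_{x_1}c(z^1)$ exist and agree, we have $\Phi_\lambda(z^0,z^1)<0$ for some balanced $\lambda$.
\end{proposition}

\begin{proof}
Subsets of splitting sets are splitting sets, so the twist condition says exactly that no such pair is a splitting set. A pair satisfying \eqref{exchange} for all balanced $\lambda$ is a splitting set by Proposition \ref{pairs}. Conversely, for a splitting pair, averaging $\sum_iu_i(z_i^{s_i})\leq c(z^s)$ against a balanced $\lambda$ gives \eqref{exchange}.
\end{proof}

When $\lambda$ is uniform on two opposite vertices, \eqref{exchange} is the usual $c$-monotonicity inequality, in which $z^0$ and $z^1$ swap some of their coordinates. Swaps alone would not suffice in part 2 of Proposition \ref{pairs}, even within a fiber. For example, take $m=4$, $M_i=\R$ and $c=g(x_2+x_3+x_4)$, where $g$ is a polynomial with values $0,-1,1,0$ at $0,1,2,3$. For $z^0=(0,0,0,0)$ and $z^1=(0,1,1,1)$, every swap gives equality in \eqref{exchange}. However, the uniform measure on
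\[
(0,1,0,0),\quad(0,0,1,0),\quad(1,0,0,1),\quad(1,1,1,1)
\]
is balanced and gives $\Phi_\lambda(z^0,z^1)=-\frac34$, so $\{z^0,z^1\}$ is not a splitting set. This is why our proof uses general balanced measures, while $c$-monotonicity is enough for two marginals.

\end{document}
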